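\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\tm}{\mathrm t}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Pit}{\widehat\Pi{}^{\mathrm t}}
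\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title{The tame homotopy type of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-projective variety over an algebraically closed field of characteristic $p>0$. We prove that the profinite tame homotopy type commutes with the formation of symmetric powers of $X$, and more generally of quotients of $X^d$ by permutation groups. No prime is inverted, $X$ may be singular and non-proper, and resolution of singularities is not assumed. As a consequence we obtain a Dold--Thom theorem for tame homology with coefficients in $\widehat\Z$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a quasi-projective variety over $k$, and let $\Pit(X)$ be the profinite homotopy type of its tame site, in the sense of H\"ubner \cite{Hub}. The purpose of this paper is to establish a natural equivalence
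\begin{equation*}\tag{$*$}\label{eqn:intro}
\Pit(\Sym^dX)\simeq\Sym^d\Pit(X),
\end{equation*}
where the right-hand side is the strict symmetric power of a profinite space. It follows that, for $X$ connected and $0<i<d$, the $i$th tame homotopy group of $\Sym^dX$ is the $i$th tame homology group of $X$.

Formulas of this kind go back to Deligne's computation of the compactly supported \'etale cohomology of symmetric powers \cite[XVII, 5.5.21]{SGA4}. At the level of homotopy types the situation is as follows.
\begin{enumerate}
\item For \emph{proper} $X$, the profinite \'etale homotopy type commutes with symmetric powers. This is due to Tripathy \cite{Tri} and Chough; see \cite[Remark 4.29]{HHW}.
\item For quasi-projective $X$, Hoyois proved the corresponding statement \emph{after localization at a prime $l\neq p$} \cite[Theorem 5.6]{Hoy}. See \cite[Remark 4.30]{HHW} for a prime-to-$p$ refinement.
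\item For non-proper $X$, the statement for the \'etale homotopy type is false at $p$, already for $X=\A^1$ (Remark~\ref{rmk:etale}).
\end{enumerate}
The tame and \'etale theories agree for proper varieties, and they agree away from $p$. Over $k$, the formula \eqref{eqn:intro} is therefore a common extension of (1) and of the $l$-profinite form of (2), and it supplies the missing $p$-primary part.

The difficulty at $p$ is that tame cohomology does not satisfy descent along wildly ramified coverings such as $X^d\to\Sym^dX$. Indeed, the tame homotopy type of a general quotient $Y/G$ cannot be assembled from those of the fixed loci $Y^H$ (Remark~\ref{rmk:AS}), because $p$-subgroups acquire new fixed points at infinity. We must thus compare arbitrary compactifications of $X^d/G$ with those of the form $\bar X^d/G$. Before taking quotients, this comparison is a K\"unneth formula with $\F_p$-coefficients. We deduce it from a purity statement for smooth varieties, which H\"ubner obtained assuming resolution of singularities \cite{Hub} and which we prove using families of genus $0$ curves. We then pass to quotients by applying Smith theory to the pro-system of all compactifications. A bound on the stabilizers at infinity of a tame covering allows us to carry this out with local coefficients.

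\subsection*{Conventions}
The field $k$ is fixed throughout. Limits and colimits of spaces and complexes are taken in the $\infty$-categorical sense. In addition:
\begin{itemize}
\item a \emph{variety} is a reduced quasi-projective $k$-scheme, not necessarily irreducible; closed subsets, fibers, and fixed loci carry their reduced structure;
\item $\RG(Y)$ denotes $\RG(Y_\et,\F_p)$, and $\cD(\F_p)$ is the derived $\infty$-category of $\F_p$;
\item a \emph{profinite space} is a pro-object in truncated spaces with finitely many components and finite homotopy groups;
\item $\Orb(G)$ is the category of transitive $G$-sets $G/H$, and $\Orb_p(G)$ is the full subcategory on which $H$ is a $p$-group.
\end{itemize}

\section{Compactifications}\label{sec:comp}

Let $U\to S$ be a morphism of varieties and $s\in S$ a closed point. The factorizations $U\to P\to S$, with $P$ a variety projective over $S$, form a cofiltered category. We set
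\[
C(U/S,s)=\colim_{P}\RG(P_s),
\]
and we write $C(U)$ when $S=\Spec k$. This complex is contravariant in the triple $(U,S,s)$.

We call $P$ a \emph{compactification} of $U$ over $S$ if $U\to P$ is a dense open immersion. Compactifications are cofinal among all factorizations. A blow-up of $P$ is \emph{admissible} if its center lies in the boundary $P\smallsetminus U$. After such a blow-up the boundary is the support of a Cartier divisor. We will use the flattening theorem of Raynaud and Gruson \cite[I, 5.2.2]{RG}: a morphism of finite type that is flat over an open subset of the base has flat strict transform under some blow-up with center outside that open subset. In particular, any compactification is dominated by an admissible blow-up of any other.

\begin{lemma}\label{lem:etale}
Let $S'\to S$ be an \'etale morphism of varieties, $U\subset S$ a dense open subset, and $U'$ its preimage. Every compactification of $U'$ over $S'$ is dominated by the pullback of a compactification of $U$ over $S$. Hence $C(U/S,s)\simeq C(U'/S',s')$ for any closed point $s'$ above $s$.
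\end{lemma}

\begin{proof}
Let $P'$ be a compactification of $U'$ over $S'$. The morphism $P'\to S$ is flat over $U$, so there is an admissible blow-up $S_1\to S$ over which its strict transform $P_1'$ is flat. Then $P'_1\to S'\times_SS_1$ is flat, proper, and an isomorphism over a dense open subset, hence an isomorphism.
\end{proof}

\begin{definition}
A contravariant functor $D$ from varieties over $S$ to $\cD(\F_p)$ is \emph{excisive} if:
\begin{enumerate}
\item $D(\varnothing)=0$ and $D$ inverts finite universal homeomorphisms;
\item for every proper morphism $g\colon W'\to W$ that is an isomorphism outside a closed subset $Z\subset W$, we have $D(W)\simeq D(W')\times_{D(Z')}D(Z)$, where $Z'=g^{-1}(Z)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:excisive}
The functor $W\mapsto C(W/S,s)$ is excisive.
\end{proposition}

\begin{proof}
Since $k$ is perfect, Frobenius twisting identifies the factorizations of $W\to S$ with those of $W^{(p)}\to S^{(p)}$. So the relative Frobenius induces an equivalence on $C$. A finite universal homeomorphism has an inverse up to a power of Frobenius, and (1) follows.

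For (2), consider the pairs $(\bar g\colon\bar W'\to\bar W,T)$, where $\bar g$ is a morphism of compactifications over $S$ extending $g$, and $T\subset \bar W$ is a closed subset containing $Z$ outside of which $\bar g$ is an isomorphism. Let $T'=\bar g^{-1}(T)$. By proper base change,
\[
\RG(\bar W_s)\simeq\RG(\bar W'_s)\times_{\RG(T'_s)}\RG(T_s).
\]
We want to take the colimit of these equivalences. Let $\bar g\colon \bar W'\to\bar W$ be any morphism of compactifications, and let $\bar Z$ and $\bar Z'$ be the closures of $Z$ and $Z'$. After admissible blow-ups, the four varieties $\bar W$, $\bar W'$, $\bar Z$, $\bar Z'$ dominate any prescribed compactifications. It therefore suffices to construct a pair lying over $\bar g$ for which $T$ maps to $\bar Z$ and $T'$ maps to $\bar Z'$. This will show at once that the pairs form a cofiltered system and that each of the four terms has the expected colimit.

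We may assume that the boundary of $\bar W$ is defined by an invertible ideal $\mathfrak f$. As $g$ is proper, $\mathfrak f$ also defines the boundary of $\bar W'$. Let $I$ be the ideal of $\bar Z$ and let $J$ be the $\mathfrak f$-saturation of $I\cO_{\bar W'}$. The zero locus of $J$ is $\bar Z'$, and $\mathfrak f^nJ\subset I\cO_{\bar W'}$ for some $n$. Let $\bar W_1$ be the blow-up of $\bar W$ along $I+\mathfrak f^n$, and let $\bar W_1'$ be the closure of $W'$ in $\bar W'\times_{\bar W}\bar W_1$. The closure $\bar Z_1$ of $Z$ in $\bar W_1$ lies in the open subset on which $I\cO=\mathfrak f^nI_1$ for an ideal $I_1$, and $I_1$ vanishes on $\bar Z_1$. Over this open subset we can cancel $\mathfrak f^n$ to get $J\cO_{\bar W_1'}\subset I_1\cO_{\bar W_1'}$. Thus the preimage of $\bar Z_1$ in $\bar W_1'$ maps to $\bar Z'$.

Finally, by flattening, there is a blow-up of $\bar W_1\smallsetminus\bar Z_1$ with center in the boundary under which the strict transform of $\bar W_1'\to \bar W_1$ becomes an isomorphism. Extend it to an admissible blow-up of $\bar W_1$, and let $T$ be the preimage of $\bar Z_1$.
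\end{proof}

\begin{lemma}\label{lem:devissage}
Let $D$ be an excisive functor that vanishes on varieties of dimension $<n$, and let $W$ have dimension $n$.
\begin{enumerate}
\item $D(W)$ is the product of the values of $D$ on the irreducible components of $W$.
\item If $W'\to W$ is a proper dominant morphism of irreducible varieties, with $W'$ normal and $k(W')/k(W)$ purely inseparable, then $D(W)\simeq D(W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for proper morphisms that are isomorphisms outside subsets of dimension $<n$ of the source and target. This gives (1). In (2), the space $W'$ with the sheaf of rings $\cO_{W'}\cap k(W)$ is a variety $W''$, finite over a Frobenius twist of $W'$. The morphism $W'\to W''$ is a finite universal homeomorphism, and $W''\to W$ is proper and birational.
\end{proof}

\section{Tame homotopy types}\label{sec:tame}

Let $X$ be a variety. The points of the discretely ringed adic space $\Spa(X,k)$ are the pairs $(x,v)$, where $x\in X$ and $v$ is a valuation of $k(x)$ that is trivial on $k$. Its tame site consists of the \'etale morphisms that are tamely ramified at every point \cite{Hub}. We denote by $\RG_\tm(X,-)$ the cohomology of this site and by $\Pit(X)$ its profinite homotopy type.

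By a \emph{tame covering} of $X$ we mean a finite \'etale morphism $Z\to X$ such that, for every $(x,v)$, the wild inertia group of $v$ acts trivially on the geometric fiber at $x$. Tame coverings are stable under pullback. We take the following facts from \cite{Hub}.
\begin{itemize}
\item[(T1)] The finite coverings of $\Pit(X)$ are the spaces $\Pit(Z)$ for $Z\to X$ a tame covering, and this is an equivalence of categories.
\item[(T2)] For a prime $l\neq p$, we have $\RG_\tm(X,\F_l)\simeq\RG(X_\et,\F_l)$.
\item[(T3)] The tame cohomology of $\Spa(B,B^+)$ commutes with filtered colimits of discrete Huber pairs. If $(B,B^+)$ is a local Huber pair over $\F_p$ with $B^+$ strictly henselian, then its tame cohomology with coefficients in $\F_p$ is $\F_p$ in degree $0$.
\end{itemize}
Here $(B,B^+)$ is \emph{local} if $B$ is a local ring and $B^+$ is the preimage of a valuation ring of its residue field. The vanishing in (T3) reflects the fact that tame inertia groups have order prime to $p$.

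We also recall the structure of the local rings of Riemann--Zariski spaces (\cite[0, \S8.7]{FK}, \cite{Tem2}). Let $R$ be a local ring and $f\in\mathfrak m_R$ a nonzerodivisor. If every finitely generated ideal containing a power of $f$ is principal, then $(R[1/f],R)$ is a local Huber pair. The next proposition is a direct consequence of these results.

\begin{proposition}\label{prop:RZ}
There is a natural equivalence $C(X)\simeq\RG_\tm(X,\F_p)$.
\end{proposition}

\begin{proof}
For $X\to P$ with $P$ projective, the functor $V\mapsto\Spa(V\times_PX,V)$ defines a morphism from the tame site of $X$ to the \'etale site of $P$. These morphisms induce the map in the statement. They also induce a morphism $\nu$ to the limit of the coherent topoi $P_\et$, where $P$ ranges over compactifications with Cartier boundary. The cohomology of this limit is $C(X)$, so it suffices to check that $\F_p\to \mathrm R\nu_*\F_p$ is an equivalence on stalks.

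Let $R$ be the colimit of the strict local rings at a compatible system of geometric points of the $P$'s, and let $f\in R$ be an equation of the boundary. By (T3), the corresponding stalk is the tame cohomology of $\Spa(R[1/f],R)$. The ring $R$ is strictly henselian. By Lemma~\ref{lem:etale}, every finitely generated ideal of $R$ containing a power of $f$ is principal. Hence $(R[1/f],R)$ is local (trivially so if $f$ is a unit), and (T3) applies again.
\end{proof}

\begin{lemma}\label{lem:stabilizers}
Let $X'\to X$ be a tame covering which is a torsor under a finite group $A$. There is a cofinal system of $A$-equivariant compactifications $P$ of $X'$ such that $\pi_0X'=\pi_0P$ and the stabilizer of every closed point of $P$ has order prime to $p$.
\end{lemma}

\begin{proof}
Equivariant compactifications with Cartier boundary and with $\pi_0X'=\pi_0P$ are cofinal. Let $a\in A$ have order $p$, and suppose that $P^a\neq\varnothing$ for all such $P$. A cofiltered limit of nonempty spectral spaces along spectral maps is nonempty, so there is a compatible system of points $y_P\in P^a$. They lie in the boundary, since $A$ acts freely on $X'$.

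The element $a$ acts on $R=\colim_P\cO_{P,y_P}$, trivially on its residue field. As above $(R[1/f],R)$ is a local Huber pair, and $R[1/f]$ is the local ring of a point $x'\in X'$. So $a$ fixes $x'$ and lies in the inertia group of a valuation of $k(x')$. It acts on $k(x')$ with order $p$, again because the action is free. This contradicts tameness. Thus $P^a$ is empty for some $P$, and then for all compactifications above it.
\end{proof}

Equivalences will be detected with the Whitehead theorem of Artin and Mazur \cite[Theorem 4.3]{AM}, in the following form.

\begin{lemma}\label{lem:whitehead}
A map of profinite spaces $K\to L$ is an equivalence if it induces an equivalence on categories of finite coverings and if $H^*(L',\F_l)\simeq H^*(K\times_LL',\F_l)$ for all primes $l$ and a cofinal family of finite Galois coverings $L'$ of the components of $L$.
\end{lemma}

\begin{proof}
By d\'evissage and the Hochschild--Serre spectral sequence, the map induces an isomorphism in cohomology with coefficients in any finite abelian local system.
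\end{proof}

\section{Strict symmetric powers}\label{sec:strict}

If a finite group $G$ acts cellularly on a CW complex $E$, then
\begin{equation}\label{eqn:orbit}
E/G\simeq\colim_{G/H\in\Orb(G)^\op}E^H
\end{equation}
\cite[Chapter 4, Lemma A.3]{Far}. For $H\subset\Sigma_d$, let $o(H)$ be the set of orbits of $H$ in $\{1,\dots,d\}$, so that $(E^d)^H=E^{o(H)}$. We use the following definition from \cite[\S2]{Hoy}.

\begin{definition}
Let $G\subset\Sigma_d$ be a subgroup and $K$ a profinite space. The \emph{strict symmetric power} of $K$ is the profinite space
\[
\Sym^GK=\colim_{G/H\in\Orb(G)^\op}K^{o(H)}.
\]
For a variety $X$ we write $\Sym^GX=X^d/G$. In both cases $\Sym^d$ stands for $\Sym^{\Sigma_d}$.
\end{definition}

The nerve of $\Orb(G)$ has finitely many simplices in each degree. Limits over $\Orb(G)$ or $\Orb_p(G)$ therefore commute with filtered colimits of complexes in nonnegative cohomological degrees, and with filtered colimits of uniformly truncated spaces.

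\begin{lemma}\label{lem:orbit}
Let $G$ be a finite group acting on a variety $Y$. For every prime $l$, including $p$,
\[
\RG((Y/G)_\et,\F_l)\simeq\lim_{G/H\in\Orb(G)}\RG((Y^H)_\et,\F_l).
\]
\end{lemma}

\begin{proof}
The morphisms $q_H\colon Y^H\to Y/G$ are finite, and it suffices to show that $\F_l\to\lim_Hq_{H*}\F_l$ is an equivalence. On the stalk at a closed point, this is \eqref{eqn:orbit} for the corresponding orbit $E\subset Y(k)$.
\end{proof}

Here and below we use that an \'etale sheaf on a variety is zero if its stalks at closed points are. The next lemma is familiar from the theory of homology decompositions (cf.\ \cite{JMO}).

\begin{lemma}\label{lem:psub}
For any functor $M\colon\Orb(G)\to\cD(\F_p)$, we have $\lim_{\Orb(G)}M\simeq\lim_{\Orb_p(G)}M$.
\end{lemma}

\begin{proof}
By adjunction, it suffices to show that the left Kan extension of the constant functor $\F_p$ from $\Orb_p(G)$ to $\Orb(G)$ is constant. Its value at $G/H$ is the chain complex of the nerve of $\Orb_p(H)$. By \eqref{eqn:orbit}, this nerve is $E/H$, where $E$ is an $H$-CW complex such that $E^Q$ is contractible for $p$-subgroups $Q$ and empty otherwise. If $H_p$ is a Sylow $p$-subgroup, the transfer exhibits the $\F_p$-homology of $E/H$ as a retract of that of $E/H_p$. The latter space is contractible, because $E$ is $H_p$-equivariantly contractible.
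\end{proof}

\section{Smith theory for pro-varieties}\label{sec:smith}

Smith theory is available in \'etale cohomology with $\F_p$-coefficients in characteristic $p$ (\cite[\S7]{Ser}, \cite[\S6]{IZ}). We need a version for pro-systems. The reduction to $p$-groups by a transfer is the one used for the Conner conjecture \cite{Oli}.

\begin{proposition}\label{prop:smith}
Let $G$ be a finite group and let $(P_\alpha\to Q_\alpha)_\alpha$ be a cofiltered system of equivariant morphisms between projective $G$-varieties of bounded dimension. If
\[
\colim_\alpha\RG(Q_\alpha)\to\colim_\alpha\RG(P_\alpha)
\]
is an equivalence, then so is $\colim_\alpha\RG(Q_\alpha/G)\to\colim_\alpha\RG(P_\alpha/G)$.
\end{proposition}

\begin{proof}
Let $P$ be a $G$-variety and $q\colon P\to P/G$ the quotient map. For any subgroup $H$, we have $\RG(P/H)=\RG(P/G,(q_*\F_p)^H)$. If $G_p$ is a Sylow $p$-subgroup, averaging over $G/G_p$ makes $\RG(P/G)$ a retract of $\RG(P/G_p)$, naturally in $P$. We may thus assume that $G$ is a $p$-group, and then, taking quotients in stages, that $G=\Z/p$.

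Let $j$ be the inclusion into $P/G$ of the complement of the image of $P^G$. Set $\mathcal J=j_!j^*q_*\F_p$ and $M(P)=\RG(P/G,\mathcal J)$. The stalks of $\mathcal J$ are free $\F_p[G]$-modules, so its derived invariants are $j_!\F_p$. Since $P^G$ maps to its image by a universal homeomorphism, we obtain fiber sequences
\[
M(P)\to\RG(P)\to\RG(P^G),\qquad M(P)^{hG}\to\RG(P/G)\to\RG(P^G),
\]
natural in $P$. Take the cone of the map from the value on $Q_\alpha$ to the value on $P_\alpha$, and pass to the colimit over $\alpha$. Homotopy fixed points commute with this colimit, as all complexes are uniformly bounded below. We get fiber sequences
\[
M\to 0\to N,\qquad M^{hG}\to N'\to N,
\]
and we must show that $N'=0$. All these complexes are bounded, by the assumption on dimensions. The first sequence gives $N\simeq M[1]$, so $N^{hG}$ is bounded. But $G$ acts trivially on $N$, so the cohomology of $N^{hG}$ is $H^*(N)\otimes H^*(\Z/p,\F_p)$, which is bounded only if $N=0$. Hence $N=0$, $M=0$, and $N'=0$.
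\end{proof}

\begin{definition}
An \emph{approximation} of a variety $U$ is a cofiltered system $(P_\alpha)$ of compactifications of $U$ over $k$ such that $\colim_\alpha\RG(P_\alpha)\to C(U)$ is an equivalence.
\end{definition}

An approximation need not be cofinal among compactifications; it may even consist of a single one.

\begin{corollary}\label{cor:approx}
Let $G$ be a finite group acting on $U$, and let $(P_\alpha)$ be an approximation of $U$ by equivariant compactifications. Then $(P_\alpha/G)$ is an approximation of $U/G$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:smith} to the system of all morphisms $P\to P_\alpha$ of equivariant compactifications of $U$. The varieties $P$ are cofinal among compactifications of $U$. The varieties $P/G$ are cofinal among compactifications of $U/G$, as one sees by taking the closure of $U$ in the product of $P$ with a given compactification of $U/G$.
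\end{proof}

\section{Purity}\label{sec:purity}

We use the following case of the stable modification theorem (\cite[Theorem 1.5]{Tem1}, after flattening; see also \cite[\S4]{dJ}). Let $P\to B$ be a proper morphism of irreducible varieties with generic fiber $\PP^1$. Then there are an alteration $B'\to B$, a proper flat family of nodal curves $\mathcal C\to B'$ with generic fiber $\PP^1$, and a $B$-morphism $\mathcal C\to P$ which is the canonical map on generic fibers.

\begin{proposition}\label{prop:line}
Let $L\subset\PP^1$ be $\A^1$ or $\G_m$, and let $\lambda\in\PP^1(k)$. For every morphism of varieties $W\to S$ and every closed point $s\in S$, the projection induces an equivalence
\[
C(W/S,s)\simeq C(W\times L/S\times\PP^1,(s,\lambda)).
\]
\end{proposition}

\begin{proof}
Let $D(W)$ be the cone. By Proposition~\ref{prop:excisive}, $D$ is excisive. We argue by induction on $\dim W$, and by Lemma~\ref{lem:devissage} we may assume $W$ irreducible. A cohomology class $\xi$ of $D(W)$ comes from the cone of
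\[
\RG(B_s)\to\RG(P_{(s,\lambda)}),
\]
where $B$ is a compactification of $W$ over $S$ and $P$ is a compactification of $W\times L$ over $B\times\PP^1$. The generic fiber of $P\to B$ is $\PP^1$. Choose $B'$ and $\mathcal C$ as above. Replacing $B'$ by a further alteration, we may assume that it is normal and projective over $B$, that $k(B')/k(B)$ is a normal extension, and that its automorphism group $G$ acts on $B'$.

Let $P'$ be the normalization of the irreducible component of $P\times_BB'$ that dominates $B'$. It carries an action of $G$. The scheme $\mathcal C$ is normal, being a generically smooth family of nodal curves over a normal base. We thus have proper birational morphisms of normal schemes
\[
\mathcal C\xrightarrow{a}P'\xrightarrow{b}B'\times\PP^1 .
\]
The fibers of $\mathcal C\to B'$ are connected nodal curves of arithmetic genus $0$, that is, trees of projective lines. By Zariski's main theorem, each closed fiber of $a$ or of $ba$ is a connected closed subset of such a tree, so it has the $\F_p$-cohomology of a point. By proper base change, $\mathrm Ra_*\F_p=\F_p$ and $\mathrm R(ba)_*\F_p=\F_p$, whence $\mathrm Rb_*\F_p=\F_p$. In particular $\RG(B'_s)\simeq\RG(P'_{(s,\lambda)})$. Quotients commute with fibers up to universal homeomorphism, so Proposition~\ref{prop:smith} gives
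\begin{equation}\label{eqn:killed}
\RG((B'/G)_s)\simeq\RG((P'/G)_{(s,\lambda)}).
\end{equation}

Let $W'\subset B'/G$ be the preimage of $W$. The morphism $b$ is an isomorphism over the preimage of $W\times L$, so $P'/G$ is a compactification of $W'\times L$, and it maps to $P$. By \eqref{eqn:killed}, $\xi$ vanishes in $D(W')$. But $D(W)\simeq D(W')$ by Lemma~\ref{lem:devissage}(2), so $\xi=0$.
\end{proof}

\begin{corollary}\label{cor:purity}
Let $Y$ be a smooth projective variety and $Y^\circ$ the complement of a strict normal crossings divisor. Then $\RG(Y)\simeq C(Y^\circ)$. If a finite group $G$ acts on $Y$ and preserves $Y^\circ$, then $\RG(Y/G)\simeq C(Y^\circ/G)$.
\end{corollary}

\begin{proof}
Every closed point $y\in Y$ has a neighborhood with an \'etale map to $(\PP^1)^n$ under which $Y^\circ$ is the preimage of $\G_m^r\times\A^{n-r}$. By Lemma~\ref{lem:etale} and $n$ applications of Proposition~\ref{prop:line}, we have $C(Y^\circ/Y,y)\simeq\F_p$. By proper base change, this complex is the stalk at $y$ of $\colim_\pi\mathrm R\pi_*\F_p$, where $\pi\colon P\to Y$ ranges over the compactifications of $Y^\circ$ over $Y$. So this colimit is $\F_p$, and taking cohomology gives the first claim. The second follows from Corollary~\ref{cor:approx}.
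\end{proof}

\section{Products}\label{sec:products}

\begin{proposition}\label{prop:kunneth}
For all varieties $X$ and $W$, the map $C(X)\otimes C(W)\to C(X\times W)$ is an equivalence. In other words, a product of approximations is an approximation.
\end{proposition}

\begin{proof}
The two statements are equivalent by the K\"unneth formula for proper varieties. The cone of the map is excisive in each variable. We use induction on $\dim X+\dim W$, and by Lemma~\ref{lem:devissage} we may assume $X$ and $W$ irreducible.

By de Jong's theorem \cite[Theorem 7.3]{dJ}, there are $Y$, $Y^\circ$, and $G$ as in Corollary~\ref{cor:purity}, with $Y$ irreducible, and a proper dominant morphism $Y^\circ/G\to X$ inducing a purely inseparable extension of function fields. The same holds for $W$. By Lemma~\ref{lem:devissage}(2), we may therefore assume $X=Y_1^\circ/G_1$ and $W=Y_2^\circ/G_2$. Corollary~\ref{cor:purity}, applied to $Y_1$, $Y_2$, and $Y_1\times Y_2$, then identifies our map with the K\"unneth equivalence for the projective varieties $Y_1/G_1$ and $Y_2/G_2$.
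\end{proof}

For fundamental groups we rely on a theorem of Cheng \cite[Theorem 1.1]{Che}: the curve-tame fundamental group preserves products of connected separated schemes of finite type over $k$. Recall that a finite \'etale covering is \emph{curve-tame} if its pullback to every smooth curve is tamely ramified at infinity.

\begin{corollary}\label{cor:products}
The functor $\Pit$ preserves finite products of varieties.
\end{corollary}

\begin{proof}
It suffices to treat a product of two connected varieties $X$ and $W$. A tame covering of $X\times W$ is curve-tame. By Cheng's theorem it is split by $X'\times W'$, where $X'$ and $W'$ are the Galois closures of its restrictions to $X\times\{w\}$ and $\{x\}\times W$. These are tame coverings. Hence $\Pit(X\times W)\to\Pit(X)\times\Pit(W)$ is an isomorphism on fundamental groups. By Lemma~\ref{lem:whitehead}, it remains to check the K\"unneth formula for the tame cohomology of $X'\times W'$ with coefficients in $\F_l$. For $l\neq p$ this follows from (T2) and \cite[Th.\ finitude, Corollaire 1.11]{SGA45}. For $l=p$ it follows from Propositions \ref{prop:RZ} and~\ref{prop:kunneth}.
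\end{proof}

\section{The tame homotopy type of symmetric powers}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-projective variety over an algebraically closed field of characteristic $p>0$, and let $G\subset\Sigma_d$ be a subgroup. There is an equivalence of profinite spaces
\[
\Pit(\Sym^GX)\simeq\Sym^G\Pit(X),
\]
natural in $X$.
\end{theorem}

\begin{proof}
The morphisms $X^{o(H)}=(X^d)^H\to X^d/G$ induce a map
\[
\theta\colon\colim_{G/H\in\Orb(G)^\op}\Pit((X^d)^H)\to\Pit(X^d/G),
\]
whose source is $\Sym^G\Pit(X)$ by Corollary~\ref{cor:products}. We check that $\theta$ satisfies the hypotheses of Lemma~\ref{lem:whitehead}.

By (T1), a finite covering of the source of $\theta$ is a $G$-equivariant tame covering $Y\to X^d$ such that every subgroup $H$ acts trivially on the restriction of $Y$ to $(X^d)^H$. This restriction is then $Y^H$. For a finite \'etale $G$-covering $Y$, the condition on stabilizers means precisely that $Y/G\to X^d/G$ is finite \'etale with pullback $Y$. Fix such a tame covering $Y$. We have to prove two things:
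\begin{enumerate}
\item the covering $Y/G\to X^d/G$ is tame;
\item $\RG_\tm(Y/G,\F_l)\simeq\lim_{\Orb(G)}\RG_\tm(Y^H,\F_l)$ for every prime $l$.
\end{enumerate}
For $l\neq p$, (2) follows from (T2) and Lemma~\ref{lem:orbit}.

We first extend $Y$ to a compactification. By Corollary~\ref{cor:products}, there is a tame torsor $X'\to X$ under a finite group $A$ such that $Y'=Y\times_{X^d}X'^d$ is a trivial covering of each connected component of $X'^d$. The group $\Gamma=A^d\rtimes G$ acts on $Y'\to X'^d$, with $Y'/A^d=Y$. Let $P$ be a compactification of $X'$ as in Lemma~\ref{lem:stabilizers}. Since $\pi_0X'=\pi_0P$, the covering $Y'$ extends to a $\Gamma$-equivariant covering $\bar Y'\to P^d$ that is trivial over each component. For $H\subset G$, let $\bar Y'_H$ be its restriction to $(P^d)^H=P^{o(H)}$. The group $H$ acts trivially on $\bar Y'_H$, since it does so over the dense open subset $X'^{o(H)}$.

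Suppose that a $p$-subgroup $Q\subset\Gamma$ fixes a closed point $y=(y_i)\in P^d$. We claim that it acts trivially on the fiber $\bar Y'_y$. The stabilizer in $Q$ of an index $i$ acts on the $i$th factor through a $p$-subgroup of $A$ that fixes $y_i$, and this subgroup is trivial by the choice of $P$. So the projection $A\times\{1,\dots,d\}\to\{1,\dots,d\}$ has a $Q$-equivariant section. This means that $Q$ is conjugate under $A^d$ to a subgroup $H$ of $G$, and the claim follows from the previous paragraph.

We now prove (1). Let $x\in X^d/G$ and let $v$ be a valuation of $k(x)$ trivial on $k$. Choose a point $x'\in X'^d$ above $x$ and an extension $v'$ of $v$ to $k(x')$. As $X^d/G=X'^d/\Gamma$, the extension $k(x')/k(x)$ is normal, and the stabilizer of $x'$ in $\Gamma$ surjects onto $\Aut(k(x')/k(x))$. The covering $Y/G$ splits over $k(x')$, and the Galois action on its fiber is induced by the action of this stabilizer on the sheets of $Y'$. The wild inertia group of $v'$ in $\Aut(k(x')/k(x))$ is a $p$-group, hence the image of a $p$-subgroup $Q\subset\Gamma$. Since $Q$ preserves $v'$ and acts trivially on its residue field, the center of $v'$ lies in $(P^d)^Q$. So $Q$ fixes a closed point in the connected component of $x'$. By the claim, it acts trivially on the sheets over that component. This proves (1).

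It remains to prove (2) for $l=p$. Let $\bar Y=\bar Y'/A^d$, a $G$-equivariant compactification of $Y$. We claim that, for every $p$-subgroup $H\subset G$, the finite morphism
\begin{equation}\label{eqn:fixed}
\bar Y'_H/A^{o(H)}\to\bar Y^H
\end{equation}
is bijective on closed points, and hence a universal homeomorphism. An $H$-fixed point of $\bar Y$ lies over $(P/A)^{o(H)}\subset(P/A)^d$, so it lifts to $\bar Y_H'$. This proves surjectivity.

For injectivity, let $y\in P^{o(H)}$ be a closed point and let $I_i\subset A$ be the stabilizer of its $i$th coordinate. It suffices to show that $\prod_{i=1}^dI_i$ and its diagonal subgroup $A^{o(H)}\cap\prod_iI_i$ have the same image in the permutation group of $\bar Y'_y$. Let $O$ be an orbit of $H$ with more than one element, and let $I$ be the common value of $I_i$ for $i\in O$. The copies $I_i$ for $i\in O$ commute with one another and are conjugate under $H$, which acts trivially on $\bar Y'_y$. They therefore all act through one homomorphism $\rho$ on $I$, whose image is abelian. The diagonal copy of $I$ acts by $a\mapsto\rho(a)^{|O|}$. As $|O|$ is a power of $p$ and $|I|$ is prime to $p$, this map has the same image as $\rho$. Orbits with one element need no argument, so the claim is proved.

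Now let $P$ vary. Each of $\bar Y'$ and $\bar Y'_H$ is a disjoint union of products of connected components of $P$. By Proposition~\ref{prop:kunneth}, they form approximations of $Y'$ and of its restriction to $X'^{o(H)}$. Apply Corollary~\ref{cor:approx} to the groups $\Gamma$ and $A^{o(H)}$, and use \eqref{eqn:fixed}. We find that the canonical maps
\[
\colim_P\RG(\bar Y/G)\to C(Y/G)\quad\text{and}\quad\colim_P\RG(\bar Y^H)\to C(Y^H)
\]
are equivalences, the latter for all $p$-subgroups $H$. By Lemmas \ref{lem:orbit} and~\ref{lem:psub}, we have $\RG(\bar Y/G)\simeq\lim_{\Orb_p(G)}\RG(\bar Y^H)$. Taking the colimit over $P$ and using Lemma~\ref{lem:psub} once more, we get
\[
C(Y/G)\simeq\lim_{\Orb_p(G)}C(Y^H)\simeq\lim_{\Orb(G)}C(Y^H).
\]
By Proposition~\ref{prop:RZ}, this is (2).
\end{proof}

\begin{remark}\label{rmk:etale}
Theorem~\ref{thm:main} fails for the profinite \'etale homotopy type $K$ of $\A^1$. We have $\Sym^2\A^1=\A^2$ and $H^2_\et(\A^2,\F_p)=0$. On the other hand, let $a,b\in H^1(K,\F_p)$ be linearly independent. Since $B\F_p$ is a topological abelian group, the classes $a\otimes1+1\otimes a$ and $b\otimes1+1\otimes b$ on $K^2$ descend to $\Sym^2K$. Their product is nonzero, because its component in $H^1\otimes H^1$ is $a\otimes b-b\otimes a$. So $H^2(\Sym^2K,\F_p)\neq0$.
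\end{remark}

\begin{remark}\label{rmk:AS}
For an arbitrary action of a finite group $G$ on a variety $Y$, the map $\colim_H\Pit(Y^H)\to\Pit(Y/G)$ need not be an equivalence. If $\Z/p$ acts on $\A^1$ by translation, the quotient is again $\A^1$, and $\Pit(\A^1)$ is contractible. The map is then $B\Z/p\to *$.
\end{remark}

\section{The tame Dold--Thom theorem}\label{sec:DT}

For a variety $X$, let $H_i^\tm(X,\widehat\Z)$ be the homology of the profinite space $\Pit(X)$, that is, the Pontryagin dual of $H^i_\tm(X,\Q/\Z)$. We need a classical connectivity estimate, whose proof we recall because our spaces are not simply connected.

\begin{lemma}\label{lem:connectivity}
For a pointed connected CW complex $K$, the inclusion $\Sym^dK\to\Sym^\infty K$ of topological symmetric products is $d$-connected.
\end{lemma}

\begin{proof}
We may assume that $K$ has a single vertex. Then $\Sym^\infty K$ is built from $\Sym^dK$ by attaching products of pairs $(\Sym^{m_j}D^{n_j},\partial)$ with $n_j\geq1$ and $\sum_jm_j>d$. It suffices to show that $(\Sym^mD^n,\partial)$ is $(m-1)$-connected. Here $\Sym^mD^n$ is the cone on $\partial=S^{mn-1}/\Sigma_m$, so the claim is clear for $m\leq2$. For $m\geq3$, the space $\partial$ is the join of $S^{n-1}$ with a connected space, hence simply connected. Its suspension $(S^n)^{\wedge m}/\Sigma_m$ has no reduced homology in degrees $<m$ \cite[\S12]{DP}, and we conclude by the Hurewicz theorem.
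\end{proof}

\begin{theorem}\label{thm:DT}
Let $X$ be a connected quasi-projective variety over $k$ with a closed base point. For $0<i<d$ there is a natural isomorphism of profinite groups
\[
\pi_i\Pit(\Sym^dX)\simeq H_i^\tm(X,\widehat\Z).
\]
\end{theorem}

\begin{proof}
Write $\Pit(X)=\lim_\alpha K_\alpha$, where the $K_\alpha$ are pointed, connected, and truncated, with finite homotopy groups. By the remark preceding Lemma~\ref{lem:orbit}, colimits over $\Orb(\Sigma_d)^\op$ commute with cofiltered limits of profinite spaces. By \eqref{eqn:orbit} and Theorem~\ref{thm:main}, $\Pit(\Sym^dX)$ is thus the limit of the profinite completions of the topological symmetric products $\Sym^dK_\alpha$.

By Lemma~\ref{lem:connectivity} and the theorem of Dold and Thom \cite{DT}, we have $\pi_i\Sym^dK_\alpha\simeq H_i(K_\alpha,\Z)$ for $0<i<d$. These groups are finite, so the $(d-1)$-truncation of $\Sym^dK_\alpha$ is unchanged by profinite completion. It remains to note that $\lim_\alpha H_i(K_\alpha,\Z)=H_i^\tm(X,\widehat\Z)$ for $i>0$.
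\end{proof}

We close by recording what these results say about fundamental groups and about varieties with a good compactification.

\begin{corollary}
Let $X$ be a connected quasi-projective variety over $k$.
\begin{enumerate}
\item For $d\geq2$, the tame fundamental group of $\Sym^dX$ is the abelianization of the tame fundamental group of $X$.
\item If $X$ is the complement of a strict normal crossings divisor in a smooth projective variety $\bar X$, then for $0<i<d$ the pro-$p$ part of $\pi_i\Pit(\Sym^dX)$ is the Pontryagin dual of $H^i_\et(\bar X,\Q_p/\Z_p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is the case $i=1$ of Theorem~\ref{thm:DT}. For (2), Corollary~\ref{cor:purity} and Proposition~\ref{prop:RZ} show that $H^*_\et(\bar X,\Lambda)\simeq H^*_\tm(X,\Lambda)$ for $\Lambda=\F_p$. By d\'evissage the same holds for $\Lambda=\Q_p/\Z_p$.
\end{proof}

\end{document}
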